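\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,boxedminipage}

\newtheorem{open}{Open Problem}
\newcommand{\optproblemdef}[3]{
\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{#1}\\[2pt]
\begin{tabular}{r p{0.8\textwidth}}
\textit{Instance:} & #2\\
\textit{Task:} & #3
\end{tabular}
\end{boxedminipage}
\end{center}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\ssi}{\subseteq_i}

\title{Classifying Subset Cycle Transversals for $H$-Free Graphs: Parity, Weights and Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Classifying Subset Cycle Transversals for $H$-Free Graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The {\sc Subset Feedback Vertex Set} problem asks for a small set of vertices that meets every cycle through a given set of terminals. Paesani, Paulusma and Rz{\k a}\.{z}ewski classified the complexity of this problem and of its weighted variant for $H$-free graphs, and left the corresponding questions for odd cycles open. We consider a common generalization, in which each terminal forbids the odd cycles through it, the even cycles through it, or both. For $(sP_1+P_4)$-free graphs, $s\geq 2$, we solve the unweighted problem in time $f(s)n^{O(s)}$ and approximate the weighted problem within a factor $2-2/s$ in the same time. This extends both dichotomies to {\sc Subset Odd Cycle Transversal} and {\sc Subset Even Cycle Transversal}. It also lowers the exponent for {\sc Subset Feedback Vertex Set} from quadratic to linear in~$s$. Under standard assumptions, neither the order of the exponent nor the approximation factor can be improved.
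\end{abstract}

\section{Introduction}\label{s-intro}

A {\it cycle transversal} problem asks us to destroy all cycles of a certain kind by deleting few vertices. The three basic examples are {\sc Feedback Vertex Set}, {\sc Odd Cycle Transversal} and {\sc Even Cycle Transversal}, which concern all cycles, the odd cycles and the even cycles, respectively. In their {\it subset} variants the input also contains a set $T$ of terminals, and only cycles that contain a terminal have to be destroyed. In the {\it weighted} variants we minimize the total weight of the deleted vertices. All these problems are special cases of the following one.

\optproblemdef{Weighted Subset Parity Cycle Transversal}
{a graph $G=(V,E)$, sets $T_o,T_e\subseteq V$ and a weighting $w:V\to\mathbb{Q}^+$.}
{find a set $S\subseteq V$ of minimum weight that meets every odd cycle with a vertex in $T_o$ and every even cycle with a vertex in $T_e$.}

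\noindent
We drop the word {\sc Weighted} if $w\equiv 1$. The choices $(T_o,T_e)=(T,T)$, $(T,\emptyset)$ and $(\emptyset,T)$ give {\sc Subset Feedback Vertex Set}, {\sc Subset Odd Cycle Transversal} and {\sc Subset Even Cycle Transversal}, respectively. We call these the {\it three subset problems}. Statements about \NP-completeness refer to the decision versions.

We study these problems for {\it $H$-free} graphs, which are the graphs with no induced subgraph isomorphic to~$H$. We write $H\ssi G$ if $H$ is an induced subgraph of~$G$. The path on $r$ vertices is $P_r$, the symbol $+$ denotes disjoint union, and $sG$ consists of $s$ disjoint copies of~$G$. A {\it linear forest} is a disjoint union of paths.

If $H$ is not a linear forest, then all three subset problems are \NP-complete for $H$-free graphs, even when $T=V$; see \cite{Mu17,Po74} for all cycles, \cite{CHJMP18} for odd cycles and \cite{PPR21} for even cycles. For linear forests, a proper subset of terminals makes a difference. Fomin et al.~\cite{FHKPV14} showed that {\sc Subset Feedback Vertex Set} is \NP-complete for split graphs, which are $2P_2$-free. Papadopoulos and Tzimas~\cite{PT20} showed that its weighted variant is \NP-complete for $5P_1$-free graphs. Following partial results in~\cite{BJPP22,BJP22,PT20}, Paesani, Paulusma and Rz{\k a}\.{z}ewski proved that no further hard cases exist.

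\begin{theorem}[\cite{PPR22}]\label{t-known}
For $H$-free graphs, {\sc Subset Feedback Vertex Set} is polynomial-time solvable if $H\ssi sP_1+P_4$ for some $s\geq 0$, and its weighted variant is polynomial-time solvable if $H\ssi 2P_1+P_4$. In all other cases these problems are \NP-complete.
\end{theorem}

\noindent
Their algorithm for $(sP_1+P_4)$-free graphs uses $O(n^{2s^2})$ branches on an $n$-vertex graph. For $s\geq 3$ it gives no guarantee in the presence of weights.

Less is known for odd cycles. Brettell et al.~\cite{BJPP22,BJP22} proved that the hard cases of Theorem~\ref{t-known} are also hard for {\sc (Weighted) Subset Odd Cycle Transversal}. They gave polynomial-time algorithms for $H=P_4$ and $H=sP_1+P_3$ in the unweighted case, and for $H\in\{P_4,P_1+P_3,3P_1+P_2\}$ in the weighted case. This leaves two problems, both of which are singled out at the end of~\cite{PPR22}; the second is also recorded as open in~\cite{BOPPRL}.

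\begin{open}\label{o-1}
Is {\sc Weighted Subset Odd Cycle Transversal} polynomial-time solvable for $H$-free graphs when $H$ is $P_1+P_4$, $2P_1+P_3$ or $2P_1+P_4$?
\end{open}

\begin{open}\label{o-2}
Is {\sc Subset Odd Cycle Transversal} polynomial-time solvable for $(sP_1+P_4)$-free graphs for every $s\geq 1$?
\end{open}

\noindent
The obstacle noted in~\cite{PPR22} is that all terminals that survive the deletion may have large degree. There has been much progress on the case $T=V$, which is now known to be polynomial-time solvable for $P_5$-free graphs~\cite{ALLRSS} and $(sP_1+P_5)$-free graphs~\cite{HSSW}, and quasipolynomial-time solvable for $sP_4$-free graphs~\cite{GLMN26}. These algorithms look for a bipartite induced subgraph, so they do not apply to the subset variant, which is already hard for $2P_2$-free graphs. {\sc Subset Even Cycle Transversal} has been studied for graphs of bounded treewidth~\cite{JBDP21}, but to our knowledge not for $H$-free graphs.

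\subsection{Our Results}\label{s-ours}

We strengthen both algorithms behind Theorem~\ref{t-known}, and in doing so we answer Open Problems~\ref{o-1} and~\ref{o-2} in the affirmative. Throughout, $f$ denotes a computable function, and running times omit a factor polynomial in the encoding length of the weights. In Section~\ref{s-weighted} we prove our main result.

\begin{theorem}\label{t-approx}
For every $s\geq 2$, {\sc Weighted Subset Parity Cycle Transversal} on $(sP_1+P_4)$-free graphs has a $(2-\frac{2}{s})$-approximation algorithm with running time $f(s)n^{O(s)}$.
\end{theorem}

\noindent
For $s=2$ the algorithm is exact, so the weighted algorithm of Theorem~\ref{t-known} corresponds to the case $s=2$ and $T_o=T_e$. In Section~\ref{s-unweighted} we give an exact algorithm for every~$s$. It handles the unweighted problem, and in fact it restricts only the weights of the terminals.

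\begin{theorem}\label{t-exact}
For every $s\geq 2$, {\sc Weighted Subset Parity Cycle Transversal} on $(sP_1+P_4)$-free graphs can be solved in time $f(s)2^{O(sW)}n^{O(s)}$ if all weights are positive integers and every vertex of $T_o\cup T_e$ has weight at most~$W$.
\end{theorem}

\noindent
For fixed $s$ this is polynomial as long as $W=O(\log n)$. In Section~\ref{s-hard} we prove matching lower bounds for each of the three subset problems. Note that $(s+2)P_1$-free graphs are $(sP_1+P_4)$-free.

\begin{theorem}\label{t-lower}
The following hold for each of the three subset problems.
\begin{itemize}
\item[(i)] Let $s\geq 3$ and $1\leq\rho<2-\frac2s$. If the weighted variant has a polynomial-time $\rho$-approximation algorithm on $(s+2)P_1$-free graphs, then {\sc Vertex Cover} can be approximated in polynomial time within a constant factor smaller than~$2$.
\item[(ii)] Under the Exponential Time Hypothesis (ETH), the unweighted variant has no $f(s)n^{o(s)}$-time algorithm on $(s+2)P_1$-free graphs, and the variant with weights in $\{1,\ldots,W\}$ has no $2^{o(W)}n^{O(1)}$-time algorithm on $5P_1$-free graphs.
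\end{itemize}
\end{theorem}

\noindent
The conclusion of~(i) is false if the Unique Games Conjecture holds and ${\sf P}\neq\NP$~\cite{KR08}. A recent preprint~\cite{OAI26} states that ${\sf P}\neq\NP$ alone suffices; none of our proofs depends on it. Finally, we obtain the following dichotomies.

\begin{theorem}\label{t-dicho}
Let $\Pi$ be {\sc Subset Parity Cycle Transversal} or one of the three subset problems. For $H$-free graphs,
\begin{itemize}
\item[(i)] $\Pi$ is polynomial-time solvable if $H\ssi sP_1+P_4$ for some $s\geq 0$, and \NP-complete otherwise;
\item[(ii)] the weighted variant of $\Pi$ is polynomial-time solvable if $H\ssi 2P_1+P_4$, and \NP-complete otherwise.
\end{itemize}
\end{theorem}

\noindent
We keep the overall plan of~\cite{PPR22}: either we guess a few vertices and reduce to a graph that is almost $P_4$-free, or the surviving terminals lie in a small part of the graph and we reduce to a cut problem. Reductions to cuts between two vertices were used before that in~\cite{BJP22,PT20}. Two ingredients are new. First, we do not look for vertices of small degree, but for an independent set whose vertices have few {\it common} neighbours. This is what makes the exponent linear. Second, we show that a large bipartite part of an optimal solution can be optimized separately from the rest, which deals with terminals of large degree. In this step we separate the two colour classes by guessing a small dominating set, as is done for $P_5$-free graphs (see, for example,~\cite{ALLRSS}). What remains is an instance of {\sc Node Multiway Cut} with at most $s$ vertices to separate, and this is where the factor $2-\frac2s$ comes from.

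Section~\ref{s-con} contains some open questions.

\section{Preliminaries}\label{s-pre}

All graphs are finite and simple. For a set $U$ of vertices of a graph $G$, we let $G[U]$ be the subgraph induced by~$U$, we let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$, and we set $N[U]=U\cup N(U)$. A subscript indicates the graph when needed. Two disjoint sets are {\it anticomplete} if there is no edge between them. The {\it join} of two disjoint graphs is obtained by adding all edges between them. We write $\alpha(G)$ for the maximum size of an independent set and $\tau(G)$ for the minimum size of a vertex cover.

A {\it block} of a graph is an isolated vertex, a bridge or a maximal $2$-connected subgraph. Every edge lies in exactly one block, and so does every vertex that is not a cut vertex. A path between two vertices of a block $B$ uses only edges of~$B$. The {\it block-cut forest} has the blocks and the cut vertices as its nodes, and each cut vertex is adjacent to the blocks containing it.

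Consider an instance $(G,T_o,T_e,w)$, where $G=(V,E)$ and $n=|V|$. The vertices of $T_o$ are the {\it odd terminals}, those of $T_e$ are the {\it even terminals}, and those of $T=T_o\cup T_e$ are the {\it terminals}. A cycle is {\it bad} if it is odd and contains an odd terminal, or even and contains an even terminal. A {\it solution} is an induced subgraph $F$ of $G$ with no bad cycle. Its {\it weight} is $w(F)=w(V(F))$, and its {\it cost} is $w(V)-w(F)$. Our task is to find a solution of minimum cost, and approximation factors always refer to the cost.

The first lemma is folklore. We include a proof, as we use it repeatedly.

\begin{lemma}\label{l-parity}
Let $t$ be a vertex of a $2$-connected graph $B$.
\begin{itemize}
\item[(i)] The vertex $t$ lies on no odd cycle if and only if $B$ is bipartite.
\item[(ii)] The vertex $t$ lies on no even cycle if and only if $t$ has exactly two neighbours and $B-t$ has a proper $2$-colouring that gives them different colours.
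\end{itemize}
\end{lemma}

\begin{proof}
Both ``if'' directions are immediate. For the converses, assume that all cycles through $t$ have the same parity. Suppose $B-t$ has an odd cycle. By $2$-connectivity, there are two paths from $t$ to this cycle that share only $t$ and meet the cycle only in their ends. With the two arcs between these ends, they form cycles of both parities through $t$, a contradiction. Hence the connected graph $B-t$ has a proper $2$-colouring. Any two neighbours of $t$ are joined by a path in $B-t$. This gives a cycle through $t$, which is even if the two neighbours have the same colour and odd otherwise. So in~(i) all neighbours of $t$ have the same colour, and in~(ii) they have pairwise different colours.
\qed
\end{proof}

\noindent
By applying Lemma~\ref{l-parity} to each block, we can recognize solutions in polynomial time. In particular, all our problems are in \NP.

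Every $P_4$-free graph with at least two vertices is the disjoint union or the join of two smaller graphs~\cite{CLS81}. Recursion on this decomposition yields, in polynomial time, a maximum-weight independent set and a clique-width expression with two labels. We need two further consequences.

\begin{lemma}\label{l-two}
Let $D$ be a connected induced subgraph of a $P_4$-free graph $R$. There is a set $Q$ of one or two vertices of $D$ such that every vertex of $R-V(D)$ with a neighbour in $D$ has a neighbour in $Q$.
\end{lemma}

\begin{proof}
We use induction on $|V(R)|$, the case of one vertex being trivial. Let $R$ be the disjoint union or the join of $R'$ and $R''$. If $D$ lies in one of these graphs, say $R'$, we take the set $Q$ for $R'$ and $D$. This works because a vertex of $R''$ is adjacent to all or none of the vertices of~$D$. Otherwise, as $D$ is connected, $R$ is the join of $R'$ and $R''$. We then take one vertex of $D$ from each of them.
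\qed
\end{proof}

\begin{lemma}\label{l-cw}
Given an instance $(G,T_o,T_e,w)$ and a set $Z\subseteq V$ such that $G-Z$ is $P_4$-free, we can find in time $f(|Z|)n^{O(1)}$ a solution of maximum weight among those that contain $Z$, or report that there is none.
\end{lemma}

\begin{proof}
We use the theorem of Courcelle, Makowsky and Rotics~\cite{CMR00}. Let $\varphi(U)$ be a fixed formula of monadic second-order logic that quantifies over vertices and vertex sets and may refer to a fixed number of marked vertex sets. Given a vertex-weighted graph with a clique-width expression that uses $c$ labels, one can find a maximum-weight set $U$ satisfying $\varphi$ in time $f(c)n^{O(1)}$.

Take an expression for $G-Z$ with two labels, and refine the label of each vertex $v$ by $N(v)\cap Z$. Then add the vertices of $Z$, each with a label of its own, and their incident edges. This gives an expression for $G$ with at most $2^{|Z|+1}+|Z|$ labels. Every cycle spans a $2$-connected induced subgraph. Hence $G[U]$ is a solution if and only if, for every $B\subseteq U$ with $G[B]$ $2$-connected, every odd terminal in $B$ satisfies the condition of Lemma~\ref{l-parity}(i) in $G[B]$, and every even terminal in $B$ satisfies that of Lemma~\ref{l-parity}(ii). This property and the condition $Z\subseteq U$ can be expressed by a fixed formula.
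\qed
\end{proof}

\noindent
We also need two known algorithms for the following problem.

\optproblemdef{Node Multiway Cut}
{a graph $M$, pairwise non-adjacent vertices $r_1,\ldots,r_q$, called {\it roots}, and positive weights on the other vertices.}
{find a minimum-weight {\it multiway cut}, that is, a set $S$ of non-roots such that no component of $M-S$ contains two roots.}

\begin{theorem}\label{t-mwc}
The following hold for {\sc Node Multiway Cut}.
\begin{itemize}
\item[(i)] {\rm\cite{GVY04}} For $q\geq 2$, there is a polynomial-time $(2-\frac2q)$-approximation algorithm.
\item[(ii)] {\rm\cite{CLL09}} In time $4^k|V(M)|^{O(1)}$, one can find a multiway cut with at most $k$ vertices or report that there is none.
\end{itemize}
\end{theorem}

\section{The Weighted Variant}\label{s-weighted}

In this section we prove Theorem~\ref{t-approx}. We fix $s\geq 2$ and set $\kappa=17s+14$.

\smallskip
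\noindent
{\bf Outline.}
In Section~\ref{s-types} we show that every solution containing a terminal is {\it scattered}, {\it thick} or {\it thin}. In Sections~\ref{s-scattered} and~\ref{s-thick} we compute solutions that are at least as good as every scattered and every thick solution, respectively. In Section~\ref{s-thin} we reduce the search for a thin solution to {\sc Node Multiway Cut}. Section~\ref{s-algo} puts these parts together.

\smallskip
\noindent
{\bf Remark.}
Only Sections~\ref{s-scattered} and~\ref{s-thick} use the $(sP_1+P_4)$-freeness of the input graph. The results of Sections~\ref{s-types} and~\ref{s-thin} hold for all graphs.

\subsection{Three Types of Solutions}\label{s-types}

Let $F$ be a solution. A {\it terminal block} of $F$ is a block that contains a terminal. The {\it frame} of $F$ is the set of all vertices that lie in a terminal block. An induced subgraph $C$ of $F$ is {\it replaceable} if $C$ is connected and bipartite, $C$ has at least two vertices, $C$ contains no cut vertex of $F$, and $N_F[V(C)]$ contains no even terminal. We say that $F$ is
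\begin{itemize}
\item {\it scattered} if it has an independent set $I$ of size $s+2$ such that at most $\kappa$ vertices of $F$ have two or more neighbours in $I$;
\item {\it thick} if there is a set $Z\subseteq V(F)$ of size at most $\kappa$ such that $F-Z$ has at most $s+1$ components, one of which is replaceable in $F$ and has at least $s$ vertices in each colour class;
\item {\it thin} if its frame $K$ has size at most $\kappa$ and $F-K$ has at most $s$ components.
\end{itemize}
We first show that a solution that is not scattered is quite restricted.

\begin{lemma}\label{l-bounds}
Let $F$ be a solution that is not scattered, and let $T'=T_e\cap V(F)$. Then
\begin{itemize}
\item[(i)] $F-Z$ has at most $s+1$ components for every $Z\subseteq V(F)$ with $|Z|\leq\kappa$;
\item[(ii)] $F$ has at most $2s+2$ blocks and at most $2s+1$ cut vertices;
\item[(iii)] $|N_F[T']|\leq 13s+11$.
\end{itemize}
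\end{lemma}

\begin{proof}
(i) Otherwise, let $I$ consist of one vertex from each of $s+2$ components of $F-Z$. Only vertices of $Z$ can have two neighbours in $I$, so $F$ is scattered.

\smallskip
(ii) Root each tree of the block-cut forest at a block. The {\it depth} of a block is the number of cut vertices on its path to the root. Suppose there are at least $2s+3$ blocks. Then there are blocks $B_1,\ldots,B_{s+2}$ whose depths all have the same parity. Let $Z$ be the set of their parents, so $|Z|\leq s+2$. For each $i$, choose a vertex $v_i$ of $B_i$ that is not the parent of $B_i$. If $v_i$ were the parent of some $B_j$, then the depth of $B_j$ would exceed that of $B_i$ by exactly~$1$. Hence $v_i\notin Z$.

Suppose $B_i$ and $B_j$, with $i\neq j$, are in the same tree and $B_j$ is at least as deep as $B_i$. Then $B_j$ is not the root and $B_i$ is not a descendant of $B_j$, so the parent of $B_j$ separates $v_j$ from $v_i$. Thus $v_1,\ldots,v_{s+2}$ lie in distinct components of $F-Z$, contradicting~(i). So there are at most $2s+2$ blocks, of which at most $2s+1$ have a parent. Every cut vertex is the parent of a block, which gives the second bound.

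\smallskip
(iii) We first show that $|T'|\leq 3s+3$. The graph $F[T']$ has no even cycle, so by Lemma~\ref{l-parity}(ii) each of its $2$-connected blocks is a cycle. Hence $F[T']$ is $3$-colourable. If $|T'|>3s+3$, then $T'$ contains an independent set $I$ of size $s+2$. Let $Z$ be the set of vertices of $F$ with at least two neighbours in $I$. The edges between $I$ and $Z$ form a forest, since a cycle among them would be even and contain an even terminal. Therefore $2|Z|\leq |Z|+|I|-1$. So $|Z|\leq s+1$ and $F$ is scattered, a contradiction.

Now count the pairs $(t,B)$ where $B$ is a block of $F$ and $t\in T'\cap V(B)$. Each vertex lies in exactly one block of which it is not the parent, and at most $2s+1$ blocks have a parent. So there are at most $(3s+3)+(2s+1)=5s+4$ pairs. For each pair, $t$ has at most two neighbours in $B$ by Lemma~\ref{l-parity}(ii). Hence $|N_F[T']|\leq (3s+3)+2(5s+4)=13s+11$.
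\qed
\end{proof}

\noindent
We can now prove the structural lemma on which both our algorithms rest.

\begin{lemma}\label{l-structure}
Every solution that contains a terminal is scattered, thick or thin.
\end{lemma}

\begin{proof}
Let $F$ be a solution that contains a terminal $u$ and is neither scattered nor thick. Let $Z$ consist of the cut vertices of $F$ and the vertices of $N_F[T_e\cap V(F)]$. By Lemma~\ref{l-bounds}, $|Z|\leq 15s+12$, and $F-Z$ has at most $s+1$ components.

A component of $F-Z$ contains no cut vertex of $F$, so it lies in a single block of $F$. Let $\mathcal{C}$ be the set of those components that lie in a terminal block. The frame $K$ of $F$ is covered by $Z$ and the members of $\mathcal{C}$.

Let $C\in\mathcal{C}$ lie in the terminal block $B$. We claim that $C$ is bipartite. This is clear unless $B$ is $2$-connected. If $B$ contains an odd terminal, then $B$ is bipartite by Lemma~\ref{l-parity}(i). Otherwise $B$ contains an even terminal $t$. Then $t\in Z$, and $B-t$ is bipartite by Lemma~\ref{l-parity}(ii). This proves the claim. By the choice of $Z$, it follows that $C$ is replaceable if it has at least two vertices. As $F$ is not thick, the smaller colour class of $C$, which may be empty, has at most $s-1$ vertices.

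Suppose that the members of $\mathcal{C}$ have at least $2s+3$ vertices in total. Take a minimal subfamily with this property. Let $A$ be the union of the smaller colour classes of its members, and let $A'$ be the union of the other colour classes. Then $|A'|\geq s+2$. If we omit one member of the subfamily, at most $2s+2$ vertices remain, so $|A|\leq (s+1)+(s-1)=2s$. Hence $|Z\cup A|\leq\kappa$. However, every vertex of $A'$ is isolated in $F-(Z\cup A)$, which contradicts Lemma~\ref{l-bounds}(i). We conclude that $|K|\leq (15s+12)+(2s+2)=\kappa$.

Finally, $N_F[u]\subseteq K$. So the components of $F-(K\setminus\{u\})$ are the single vertex $u$ and the components of $F-K$. By Lemma~\ref{l-bounds}(i), $F-K$ has at most $s$ components. Thus $F$ is thin.
\qed
\end{proof}

\subsection{Scattered Solutions}\label{s-scattered}

The definition of a scattered solution is motivated by the following lemma.

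\begin{lemma}\label{l-p4}
Let $G$ be an $(sP_1+P_4)$-free graph with an independent set $I$ of size $s+2$. If every vertex has at most one neighbour in $I$, then $G$ is $P_4$-free.
\end{lemma}

\begin{proof}
The sets $N[x]$, for $x\in I$, are pairwise disjoint. They are also pairwise anticomplete. Indeed, an edge between $N[x]$ and $N[y]$ would join some $p\in N(x)$ to some $q\in N(y)$. Then the path $xpqy$ and the $s$ vertices of $I\setminus\{x,y\}$ would induce $sP_1+P_4$.

Suppose $G$ has an induced $P_4$. As $\alpha(P_4)=2$, this path meets at most two of the sets $N[x]$. Hence it forms an induced $sP_1+P_4$ with $s$ vertices of $I$, a contradiction.
\qed
\end{proof}

\begin{lemma}\label{l-scattered}
If $G$ is $(sP_1+P_4)$-free, then we can compute in time $f(s)n^{O(s)}$ a solution whose weight is at least that of every scattered solution.
\end{lemma}

\begin{proof}
We consider all $n^{O(s)}$ choices of an independent set $I$ of size $s+2$ and a set $Z\subseteq V\setminus I$ of size at most $\kappa$. Let $G'$ be obtained from $G$ by deleting every vertex outside $Z$ that has two or more neighbours in $I$. By Lemma~\ref{l-p4}, $G'-Z$ is $P_4$-free, so we can apply Lemma~\ref{l-cw} to $G'$ and $Z$. We return the heaviest solution found, or $G-T$ if none is found.

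Let $F$ be a scattered solution. In one branch, $I$ is the set from the definition and $Z$ is the set of vertices of $F$ with two or more neighbours in $I$. In that branch $Z\subseteq V(F)\subseteq V(G')$, so we find a solution of weight at least $w(F)$.
\qed
\end{proof}

\subsection{Thick Solutions}\label{s-thick}

We first justify the word ``replaceable''. The next lemma concerns arbitrary graphs in which some vertices are marked as odd or even terminals.

\begin{lemma}\label{l-replace}
Let $F$ be a graph with no bad cycle, and let $C$ be a replaceable subgraph of $F$ with colour classes $C_1$ and $C_2$. For $i\in\{1,2\}$, let $N_i$ be the set of vertices of $F-V(C)$ with a neighbour in $C_i$. Let $F'$ be obtained from $F-V(C)$ by adding disjoint sets $C_1'$ and $C_2'$ of new vertices such that
\begin{itemize}
\item every neighbour of a vertex of $C_i'$ belongs to $C_{3-i}'\cup N_i$;
\item no new vertex is an even terminal; and
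\item if some new vertex is an odd terminal, then $C$ contains an odd terminal.
\end{itemize}
Then $F'$ has no bad cycle.
\end{lemma}

\begin{proof}
As $C$ is connected and contains no cut vertex of $F$, some block $B$ of $F$ contains $N_F[V(C)]$. Let $B'$ be the subgraph of $F'$ induced by $V(B)\setminus V(C)$ and the new vertices. A cycle of $F'$ without new vertices is a cycle of $F$, so it is not bad. Let $O$ be a cycle of $F'$ with a new vertex.

We claim that $O$ lies in $B'$. If not, consider a maximal subpath of $O$ outside $B'$. New vertices have no neighbours outside $B'$, so the vertices just before and after this subpath belong to $V(B)\setminus V(C)$. They are distinct, since $O$ also contains a new vertex. This gives a path in $F$ that joins two vertices of $B$ and leaves $B$, which is impossible.

Next, let $t\in V(B)\setminus N_F[V(C)]$, and consider a proper $2$-colouring of $B$ or of $B-t$. As $C$ is connected, $C_1$ receives one colour and $C_2$ the other. Every vertex of $N_i$ has the colour of $C_{3-i}$. So, by giving $C_i'$ the colour of $C_i$ and keeping all other colours, we obtain a proper $2$-colouring of $B'$ or of $B'-t$, respectively.

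Suppose $O$ contains an odd terminal. Then $B$ contains one as well, so $B$ is bipartite by Lemma~\ref{l-parity}(i). Hence $B'$ is bipartite and $O$ is even.

Suppose $O$ contains an even terminal $t$. Then $t\in V(B)\setminus N_F[V(C)]$, so $B$ has at least three vertices and is $2$-connected. By Lemma~\ref{l-parity}(ii), $t$ has exactly two neighbours in $B$, and they receive different colours in a proper $2$-colouring of $B-t$. The vertex $t$ has the same two neighbours in $B'$, and they keep their colours in $B'-t$. Hence $O$ is odd. We conclude that $O$ is not bad.
\qed
\end{proof}

\noindent
We apply Lemma~\ref{l-replace} twice. We first replace the large bipartite part of a solution by a $4$-cycle, which allows us to optimize the rest with Lemma~\ref{l-cw}. We then replace the $4$-cycle by two independent sets of maximum weight. A similar use of placeholder vertices appears in~\cite{PT20}.

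\begin{lemma}\label{l-thick}
If $G$ is $(sP_1+P_4)$-free, then we can compute in time $f(s)n^{O(s)}$ a solution whose weight is at least that of every thick solution.
\end{lemma}

\begin{proof}
We describe the algorithm first and then show that one of its branches succeeds.

\smallskip
\noindent
{\it The algorithm.}
We consider all $n^{O(s)}$ choices of sets $Z,J_1,J_2,Q\subseteq V$, sets $N_1,N_2\subseteq Z$ and a bit $b$, where $|Z|\leq\kappa$, $|J_1|+|J_2|\leq 4s+2$ and $|Q|\leq 4s$. For $i\in\{1,2\}$, let $X_i$ be the set of all vertices $x\in V\setminus(Z\cup T_e)$ such that
\begin{itemize}
\item $x$ has a neighbour in $J_{3-i}$ and no neighbour in $J_i\cup Q$;
\item $N(x)\cap Z\subseteq N_i$; and
\item $x\notin T_o$ or $b=1$.
\end{itemize}
By the first condition, $X_1$ and $X_2$ are disjoint. Let $Y=V\setminus(Z\cup N[X_1\cup X_2])$. We discard the branch unless $G[X_1]$, $G[X_2]$ and $G[Y]$ are all $P_4$-free. For $i\in\{1,2\}$, we compute a maximum-weight independent set $A_i$ of $G[X_i]$.

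We construct a graph $G^*$ from $G[Z\cup Y]$ by adding two disjoint sets $\Gamma_1$ and $\Gamma_2$ of two new vertices each, and making every vertex of $\Gamma_i$ adjacent to exactly the vertices of $\Gamma_{3-i}\cup N_i$. Let $\Gamma=\Gamma_1\cup\Gamma_2$. The vertices of $\Gamma$ have weight~$1$ and are not even terminals; they are odd terminals if and only if $b=1$. By Lemma~\ref{l-cw}, we compute a heaviest solution $F^*$ for $G^*$ that contains $Z\cup\Gamma$, and we discard the branch if there is none. Let $Y^*=V(F^*)\cap Y$. We record the graph
\[
F'=G[Z\cup Y^*\cup A_1\cup A_2]
\]
if it is a solution. In the end we return the heaviest recorded solution, or $G-T$ if there is none. The running time is $f(s)n^{O(s)}$.

\smallskip
\noindent
{\it A successful branch.}
Let $F$ be a thick solution. Let $Z$ be the set from the definition, and let $C$ be the replaceable component, with colour classes $C_1$ and $C_2$ of size at least~$s$. The graph $D=F-(Z\cup V(C))$ has at most $s$ components. Let $N_i$ be the set of vertices of $Z$ with a neighbour in $C_i$, and let $b=1$ if and only if $C$ contains an odd terminal.

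We claim that there is a set $J\subseteq V(C)$ of size at most $2s+2$ such that every vertex of $C$ has a neighbour in $J$. If $C$ is $P_4$-free, then it is the join of two graphs, and we take one vertex from each. Otherwise, let $P$ be an induced $P_4$ in $C$, and take a maximal independent set of $C-N_C[V(P)]$. This set has at most $s-1$ vertices. We let $J$ consist of these vertices, one neighbour in $C$ of each of them, and $V(P)$. This proves the claim. After adding at most $2s$ vertices to $J$, we may assume that $J_i=J\cap C_i$ has size at least $s$ for $i\in\{1,2\}$.

Let $R_i=G-N(J_i)$. As $J_i$ is independent and has size at least $s$, the graph $G-N[J_i]$ is $P_4$-free. The vertices of $J_i$ are isolated in $R_i$, so $R_i$ is $P_4$-free too. Since $V(D)$ is anticomplete to $V(C)$, both $R_1$ and $R_2$ contain $D$. We apply Lemma~\ref{l-two} to each component of $D$, once in $R_1$ and once in $R_2$, and let $Q$ be the union of the sets obtained. Then $Q\subseteq V(D)$ and $|Q|\leq 4s$. Moreover, for $i\in\{1,2\}$, every vertex of $R_i-V(D)$ with a neighbour in $D$ has a neighbour in~$Q$.

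Consider the branch for these choices. Every vertex of $C_i$ satisfies the conditions that define $X_i$, so $C_i\subseteq X_i$ and therefore $w(A_i)\geq w(C_i)$. Vertices of $X_i$ have no neighbour in $J_i$, so $X_i\subseteq V(R_i)$. They do have a neighbour in $J_{3-i}$, so they are not in $D$. As they have no neighbour in $Q$, they have no neighbour in~$D$. Hence $V(D)\subseteq Y$. Also, $J_1\subseteq X_1$ implies that $Y\subseteq V(R_1)$. Thus $G[X_1]$, $G[X_2]$ and $G[Y]$ are $P_4$-free.

The graph $G^*[Z\cup V(D)\cup\Gamma]$ is obtained from $F$ by replacing $C$ with $\Gamma_1$ and $\Gamma_2$. By Lemma~\ref{l-replace}, it has no bad cycle. Hence $F^*$ exists, and $w(Y^*)\geq w(V(D))$.

Now $\Gamma$ induces a $4$-cycle in $F^*$. None of its vertices is a cut vertex of $F^*$, as each has the same neighbourhood as another one. The set $N_{F^*}[\Gamma]=\Gamma\cup N_1\cup N_2$ contains no even terminal, because $C$ is replaceable in $F$. So $F^*[\Gamma]$ is replaceable in $F^*$. The graph $F'$ is obtained from $F^*$ by replacing $\Gamma$ with $A_1$ and $A_2$. The set $A_i$ is independent and anticomplete to $Y$, and its neighbours in $Z$ belong to $N_i$. It contains no even terminal, and it contains an odd terminal only if $b=1$. By Lemma~\ref{l-replace}, $F'$ is a solution. Finally,
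\[
w(F')\geq w(Z)+w(V(D))+w(C_1)+w(C_2)=w(F),
\]
as required.
\qed
\end{proof}

\subsection{Thin Solutions}\label{s-thin}

A {\it pattern} is a tuple $\pi=(K_0,K_1,\ldots,K_q)$, with $0\leq q\leq s$, of pairwise disjoint subsets of $V$ whose union $K$ has size at most $\kappa$. There are $f(s)n^{O(s)}$ patterns. Given a pattern $\pi$, we set
\[
L=V\setminus(K\cup T\cup N(K_0)).
\]
Let $M(\pi)$ be the instance of {\sc Node Multiway Cut} obtained from $G[L]$, with weights $w$, by adding roots $r_1,\ldots,r_q$, where $r_i$ is adjacent to the vertices of $L$ that have a neighbour in $K_i$. A set $S\subseteq L$ is a multiway cut of $M(\pi)$ if and only if no component of $G[L\setminus S]$ has neighbours in two of the sets $K_1,\ldots,K_q$. We write $F(\pi,S)=G[K\cup(L\setminus S)]$. Note that
\begin{equation}\label{e-cost}
w(V)-w(F(\pi,S))=w(V\setminus(K\cup L))+w(S).
\end{equation}

\begin{lemma}\label{l-thin}
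For every thin solution $F$ there is a pattern $\pi$ such that
\begin{itemize}
\item[(i)] $F=F(\pi,S_F)$ for some multiway cut $S_F$ of $M(\pi)$; and
\item[(ii)] $F(\pi,S)$ is a solution for every multiway cut $S$ of $M(\pi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be the frame of $F$. Delete from $F$ the edges of all terminal blocks, and call the components of the resulting graph {\it pieces}. Every terminal of $F$ forms a piece by itself. No edge with an end outside $K$ is deleted, so each component of $F-K$ lies in a single piece, together with all its neighbours in~$K$. Let $F_1,\ldots,F_q$ be the pieces that meet both $K$ and $V(F)\setminus K$. Each of them contains a component of $F-K$, so $q\leq s$. Let $K_i=K\cap V(F_i)$ for $1\leq i\leq q$, and let $K_0$ be the rest of $K$. This defines a pattern $\pi$.

\smallskip
(i) All terminals of $F$ belong to $K_0$, and no vertex of $K_0$ has a neighbour in $F-K$. Hence $V(F)\setminus K\subseteq L$. No component of $F-K$ has neighbours in two of the sets $K_1,\ldots,K_q$. So we can take $S_F=L\setminus V(F)$.

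\smallskip
(ii) Let $S$ be a multiway cut, let $U=L\setminus S$, and let $B$ be a terminal block of~$F$. We claim that no path of $G[K\cup U]$ joins two distinct vertices of $B$ without using an edge of $B$. Suppose there is such a path, and consider a maximal subpath of it inside $U$. The vertices just before and after this subpath belong to $K\setminus K_0$. As $S$ is a multiway cut, they belong to the same set $K_i$. So we can replace this part of the path by a path in the piece $F_i$, which has no edge of~$B$. After doing this for all such subpaths, we have a walk in $F$ that joins two distinct vertices of $B$ and avoids the edges of $B$. This is impossible, and the claim follows.

By the claim, every cycle of $G[K\cup U]$ that uses an edge of $B$ lies entirely in~$B$. Now consider a cycle of $G[K\cup U]$ through a terminal $t$. As $L$ contains no terminal, $t\in K_0$, so $t$ has no neighbour in $U$. Hence the two edges of the cycle at $t$ are edges of $F$, and thus they lie in terminal blocks of $F$. It follows that the cycle lies in $F$, so it is not bad.
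\qed
\end{proof}

\subsection{The Algorithm}\label{s-algo}

We now have all the parts needed for our main result.

\medskip
\noindent
{\it Proof of Theorem~\ref{t-approx}.}
Let $\rho=2-\frac2s$, so $\rho\geq 1$. We compute the following candidates:
\begin{enumerate}
\item the graph $G-T$;
\item the solutions given by Lemmas~\ref{l-scattered} and~\ref{l-thick};
\item for every pattern $\pi$, the graph $F(\pi,S)$, where $S$ is a multiway cut of $M(\pi)$ whose weight is at most $\rho$ times the minimum.
\end{enumerate}
In Step~3 we take $S=\emptyset$ if $q\leq 1$, and we use Theorem~\ref{t-mwc}(i) if $2\leq q\leq s$. Among the candidates that are solutions, we return one of minimum cost. This takes time $f(s)n^{O(s)}$.

Let $F$ be an optimal solution. If $F$ contains no terminal, then Step~1 gives an optimal solution. If $F$ is scattered or thick, then Step~2 does. Otherwise $F$ is thin by Lemma~\ref{l-structure}. Let $\pi$ and $S_F$ be as in Lemma~\ref{l-thin}. The candidate $F(\pi,S)$ is a solution, and $w(S)\leq\rho\cdot w(S_F)$. By~(\ref{e-cost}), its cost is at most $\rho$ times the cost of $F(\pi,S_F)=F$.
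\qed

\section{The Unweighted Variant}\label{s-unweighted}

In this section we prove Theorem~\ref{t-exact}, whose case $W=1$ covers the unweighted problem. Step~3 above is the only step that is not exact. As in~\cite{PT20,PPR22}, we compare an optimal solution with $G-T$. Here the comparison shows that the multiway cut we need has small weight.

\medskip
\noindent
{\it Proof of Theorem~\ref{t-exact}.}
Let $k=\kappa W$. We run the algorithm of Section~\ref{s-algo} with one change. In Step~3 we compute a minimum-weight multiway cut of $M(\pi)$ if there is one of weight at most $k$, and we skip $\pi$ otherwise.

To do so, we replace each non-root $v$ by $\min\{w(v),k+1\}$ pairwise non-adjacent copies of weight~$1$, where copies of adjacent vertices are adjacent. An inclusion-minimal multiway cut of the new graph contains all or none of the copies of each vertex. So minimal cuts of size at most $k$ correspond to minimal cuts of $M(\pi)$ of the same weight. We apply Theorem~\ref{t-mwc}(ii) with the bounds $0,1,\ldots,k$. The total running time is $f(s)2^{O(sW)}n^{O(s)}$.

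Let $F$ be an optimal solution. As before, we may assume that $F$ is thin, and we take $\pi$ and $S_F$ from Lemma~\ref{l-thin}. The set $S_F$ is disjoint from $T\cup V(F)$, and $w(F)\geq w(G-T)$. All terminals of $F$ lie in its frame, which has size at most~$\kappa$. Therefore
\[
w(S_F)\leq w\big(V\setminus(T\cup V(F))\big)\leq w\big(T\cap V(F)\big)\leq\kappa W=k.
\]
So $\pi$ is not skipped, and we find a multiway cut $S$ with $w(S)\leq w(S_F)$. By Lemma~\ref{l-thin}(ii) and~(\ref{e-cost}), $F(\pi,S)$ is an optimal solution.
\qed

\section{Hardness Results}\label{s-hard}

In this section we prove Theorems~\ref{t-lower} and~\ref{t-dicho}. In each reduction, the configurations that we want to exclude contain both an odd and an even cycle through a terminal. So one construction serves all three subset problems. A {\it transversal} is a set $S$ of vertices such that $G-S$ is a solution.

The first construction is that of Papadopoulos and Tzimas~\cite{PT20}, with $s$ parts instead of three and with extra vertices that provide the even cycles.

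\begin{lemma}\label{l-partite}
Let $G_1$ be a graph with $p\geq 1$ vertices, given with a partition into independent sets $V_1,\ldots,V_s$. In polynomial time we can construct an $(s+2)P_1$-free graph $G$ with one terminal and weights in $\{1,2p\}$ such that, for each of the three subset problems, the transversals of weight less than $2p$ are exactly the vertex covers of $G_1$, and their weight equals their size.
\end{lemma}

\begin{proof}
For each $i$, add two vertices $a_i$ and $b_i$ to $G_1$, and turn $V_i\cup\{a_i,b_i\}$ into a clique. Then add the terminal $u$, adjacent to exactly $a_1,\ldots,a_s$. The vertices of $G_1$ have weight~$1$, and the new vertices have weight $2p$. The resulting graph $G$ is covered by $s+1$ cliques, so it is $(s+2)P_1$-free.

The sets of weight less than $2p$ are the subsets $S$ of $V(G_1)$. If $S$ is a vertex cover of $G_1$, then $G-S$ has no edge between two of the cliques $V_i\cup\{a_i,b_i\}$, so $u$ lies on no cycle of $G-S$. If $S$ misses an edge $xy$ of $G_1$, say with $x\in V_i$ and $y\in V_j$, then $G-S$ contains the $5$-cycle $ua_ixya_j$ and the $6$-cycle $ua_ib_ixya_j$.
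\qed
\end{proof}

\begin{lemma}\label{l-5p1}
The weighted variant of each of the three subset problems is \NP-complete for $5P_1$-free graphs. Under the ETH it has no $2^{o(W)}n^{O(1)}$-time algorithm on these graphs for weights in $\{1,\ldots,W\}$.
\end{lemma}

\begin{proof}
Let $G_0$ be a graph with $n_0$ vertices and $m_0$ edges, and let $G_1$ be obtained by subdividing each edge twice. Then $\tau(G_1)=\tau(G_0)+m_0$~\cite{Po74}, and a partition of $V(G_1)$ into three independent sets is immediate. Lemma~\ref{l-partite} with $s=3$ gives a reduction from {\sc Vertex Cover} in which $W=2(n_0+2m_0)$. Under the ETH, {\sc Vertex Cover} has no $2^{o(n_0+m_0)}$-time algorithm (see~\cite[Chapter~14]{CFK15}).
\qed
\end{proof}

\noindent
The next lemma was known for all cycles~\cite{FHKPV14} and for odd cycles~\cite{BJPP22}. We give a variant of the usual reduction that also covers even cycles.

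\begin{lemma}\label{l-split}
Each of the three subset problems is \NP-complete for $2P_2$-free graphs.
\end{lemma}

\begin{proof}
Let $(G_0,k)$ be an instance of {\sc Vertex Cover}. Form a clique on $V(G_0)$ and $k+1$ new vertices. For each edge $xy$ of $G_0$, add a terminal $t_{xy}$ adjacent to exactly $x$ and $y$. This gives a split graph, which is $2P_2$-free. After we delete a vertex cover of $G_0$, every terminal has degree at most~$1$, so every vertex cover is a transversal.

Conversely, a transversal $S$ of size at most $k$ misses some new vertex $z$ of the clique. For each edge $xy$ of $G_0$, the triangle $t_{xy}xy$ and the $4$-cycle $t_{xy}xzy$ show that $S$ meets $\{t_{xy},x,y\}$. By replacing each $t_{xy}\in S$ with $x$ and dropping the new clique vertices, we obtain a vertex cover of size at most~$k$.
\qed
\end{proof}

\noindent
We now prove the lower bounds. Part~(i) rests on the hardness of approximating {\sc Vertex Cover} on $s$-partite graphs, which was studied under the Unique Games Conjecture in~\cite{BCKLX}; we use a direct product argument. The reduction in part~(ii) is modelled on those for {\sc Feedback Vertex Set} in~\cite{JRV14,PT20}.

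\medskip
\noindent
{\it Proof of Theorem~\ref{t-lower}.}
(i) Let $G_0$ be a graph. Let $G_1$ have vertex set $V(G_0)\times\{1,\ldots,s\}$, where $(x,i)$ and $(y,j)$ are adjacent if and only if $xy\in E(G_0)$ and $i\neq j$. The second coordinate partitions $V(G_1)$ into $s$ independent sets, and $\tau(G_1)\leq s\cdot\tau(G_0)$. We run the $\rho$-approximation algorithm on the graph from Lemma~\ref{l-partite}. Its output has weight at most $\rho\cdot\tau(G_1)<2|V(G_1)|$. So the output is a vertex cover $S$ of $G_1$ with $|S|\leq\rho s\cdot\tau(G_0)$.

Let $S_0$ be the set of vertices of $G_0$ that have at least $s-1$ of their $s$ copies in~$S$. If an edge $xy$ had no end in $S_0$, then $x$ and $y$ would each have two copies outside $S$, and $S$ would miss an edge $(x,i)(y,j)$. Hence $S_0$ is a vertex cover of $G_0$. Its size is at most $\frac{\rho s}{s-1}\tau(G_0)$, and $\frac{\rho s}{s-1}<2$.

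\smallskip
(ii) The second statement is part of Lemma~\ref{l-5p1}. For the first, we reduce from {\sc Multicoloured Independent Set}. Given a graph $G_0$ whose vertex set is partitioned into cliques $V_1,\ldots,V_k$, this problem asks if $G_0$ has an independent set of size~$k$. Under the ETH it has no $f(k)n^{o(k)}$-time algorithm (see~\cite[Chapter~14]{CFK15}). We may assume that $k\geq 3$.

For each $i$, add three pairwise non-adjacent vertices $x_i,y_i,z_i$, each adjacent to every vertex of $V_i$. Turn $\{z_1,\ldots,z_k\}$ into a clique, and let $T=V(G_0)$. The resulting graph $G$ has $\alpha(G)\leq 3k$, so it is $(s+2)P_1$-free for $s=3k-1$. We claim that $G$ has a solution with at least $4k$ vertices if and only if $G_0$ has an independent set of size~$k$.

Such an independent set and the $3k$ new vertices induce a graph in which no terminal lies on a cycle. Conversely, let $F$ be a solution with at least $4k$ vertices. Any four vertices of $V_i\cup\{x_i,y_i,z_i\}$ that include two vertices of $V_i$ contain a triangle and a $4$-cycle through a terminal. So, for each $i$, the solution $F$ contains $x_i,y_i,z_i$ and exactly one vertex $v_i\in V_i$. If $v_i$ and $v_j$ were adjacent, then $F$ would contain the $4$-cycle $v_iv_jz_jz_i$ and, for $\ell\notin\{i,j\}$, the $5$-cycle $v_iv_jz_jz_\ell z_i$. Hence $\{v_1,\ldots,v_k\}$ is independent.
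\qed

\medskip
\noindent
{\it Proof of Theorem~\ref{t-dicho}.}
The polynomial-time cases follow from Theorem~\ref{t-exact} with $W=1$ and from Theorem~\ref{t-approx} with $s=2$. For hardness it suffices to consider the three subset problems. If $H$ is not a linear forest, then they are \NP-complete already for $T=V$ and $w\equiv 1$~\cite{CHJMP18,Mu17,PPR21,Po74}. If $2P_2\ssi H$, we use Lemma~\ref{l-split}.

Otherwise $H$ is a $2P_2$-free linear forest. Then at most one component of $H$ has an edge, and this component has at most four vertices. Hence
\begin{equation}\label{e-h}
H\ssi sP_1+P_4\qquad\text{for }s=\max\{2,\alpha(H)-2\}.
\end{equation}
This proves~(i). If $\alpha(H)\leq 4$, then $H\ssi 2P_1+P_4$. If $\alpha(H)\geq 5$, then $5P_1\ssi H$ and Lemma~\ref{l-5p1} applies. This proves~(ii).
\qed

\section{Conclusions}\label{s-con}

We showed that the dichotomies of Theorem~\ref{t-known} do not depend on the parity of the cycles, and that this remains true when different terminals forbid different parities. We also determined how well the weighted problems can be approximated when the unweighted ones are tractable. Namely, let $H$ be a $2P_2$-free linear forest with $\alpha(H)\geq 5$. By~(\ref{e-h}) and Theorems~\ref{t-approx} and~\ref{t-lower}, the best constant factor achievable in polynomial time on $H$-free graphs is
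\[
2-\frac{2}{\alpha(H)-2},
\]
unless {\sc Vertex Cover} can be approximated within a constant factor smaller than~$2$.

We close with three questions. First, what is the best approximation factor when $H$ is a linear forest that contains $2P_2$? Second, the function $f$ in our running times comes from the theorem of~\cite{CMR00} and grows very fast; can a direct algorithm remove it? Third, which other conditions on cycle lengths lead to the same dichotomies? Our treatment of thick solutions relies on the fact that a terminal block becomes bipartite after deleting a single vertex. This fails in general if, for example, a terminal forbids only the cycles whose length is divisible by~$3$.

\end{document}
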